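\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Pa{Painlev\'e }
\def\dPf{\mbox{d-P${}_{\rm IV}$}}
\def\Pf{\mbox{P${}_{\rm IV}$}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\epsilon}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\dn}[1]{\underline{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\proof}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Rational solutions to d-P${}_{\rm IV}$ as symplectic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one determinantal formula for the three hierarchies of rational
solutions of the discrete fourth \Pa equation (\dPf), including the
$-\frac23z$ hierarchy, for which this was an open problem. The
$\tau$-functions are Casorati determinants of Krawtchouk polynomials, or
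equivalently characters of the symplectic group at involutions. We derive
their bilinear equations, prove the formulae proposed by Hietarinta and
Kajiwara for the other two hierarchies, and count the poles exactly. The
construction extends to a discrete dressing chain of any period.
\end{abstract}

\section{Introduction}
The rational solutions of a \Pa equation are built from special
polynomials, and once these are written as determinants they usually turn
out to be Schur functions or other characters. It is natural to look for
the same structure in a discrete \Pa equation. It cannot be read off from
the continuous case, because the discrete equation may have a parameter
that the limit erases.

The equation considered here is \dPf\ \cite{RGH},
\begin{equation}
(\up x+x)(x+\dn x)=
\frac{\big((x+\alpha)^2-\beta^2\big)\big((x-\alpha)^2-\beta^2\big)}
{(x+z)^2-\gamma^2}.
\label{dP4}
\end{equation}
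The lattice spacing has been scaled to 1, and for any function $f(z)$ we
write
\[
\up f=f(z+1),\qquad \dn f=f(z-1),\qquad f^\pm=f(z\pm\hf).
\]

For the continuous \Pf\ the picture is complete. The rational solutions
form three hierarchies, with seeds $-2z$, $-1/z$ and $-\frac23z$
\cite{Murata}. Their $\tau$-functions are Wronskians of Hermite
polynomials, labelled by rectangular partitions in the first two cases and
by 3-cores in the third \cite{KO,NY}. Moreover \Pf\ is the period 3 case
of the dressing chain \cite{VS}, and for every odd period the rational
solutions of that chain correspond to cycles of Maya diagrams
\cite{CGGM,GGM}.

Less is known about (\ref{dP4}). Its B\"acklund transformations were found
in \cite{TGR}, and the first members of the three hierarchies in
\cite{BC}. Hietarinta and Kajiwara \cite{HK} inferred determinantal
formulae for the $-2z$ and $-1/z$ hierarchies from computed examples. They
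left open the proof, the bilinear equations, and the whole $-\frac23z$
case, for which they had no candidate for the matrix elements. As far as
we know, later work has not reached this last case. Equation (\ref{dP4})
is a symmetric reduction of the additive $E_6^{(1)}$ equation of
\cite{Sakai}, for which Nagao \cite{Nagao} has given determinants of
hypergeometric type, but the $-\frac23z$ seed is not of the linearizable
kind \cite{TGR,BC}. Characters labelled by 3-cores do solve $q$-\Pf\
\cite{KNY} and the multiplicative $E_6^{(1)}$ equation \cite{Tsuda}, which
are different equations.

In this paper we solve the three problems of \cite{HK} and go further in
two directions. We show that in all three hierarchies
\begin{equation}
x=-z+\frac{(\eps z+C)\,\up F\,\dn G+(\eps z-C)\,\dn F\,\up G}{2k\,FG},
\label{main}
\end{equation}
where $\eps=\pm1$, $k$ is 1 or 3, $C$ is a constant, and $F,G$ are
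symplectic characters (Sec.~5). The bilinear equations and the formulae of
\cite{HK} follow in Sec.~6. In Sec.~7 we prove that nothing cancels in
(\ref{main}) when $2k\gamma\notin\Z$. Formula (\ref{main}) itself is the
period 3 case of a result for arbitrary period (Sec.~4).

The labelling by cycles is borrowed from the continuous theory
\cite{CGGM,GGM}. Closed Darboux chains of difference operators go back to
Spiridonov, Vinet and Zhedanov \cite{SVZ}, and Casoratians of discrete
orthogonal polynomials are a standard tool in that subject, see, e.g.,
\cite{Odake}.

\section{B\"acklund transformation and a chain}
Fix $p\ge1$ and parameters $\mu_1,\dots,\mu_p$. For unknown functions
$x_1,\dots,x_{p-1}$ put
\begin{equation}
x_0=-z,\quad x_p=0,\qquad
P_j=x_{j-1}-x_j^-+\mu_j,\quad Q_j=x_{j-1}-x_j^+-\mu_j .
\label{PQ}
\end{equation}
By the {\bf chain of period $p$} we mean the system
\begin{equation}
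P_{j+1}Q_{j+1}=Q_j^-P_j^+,\qquad j=1,\dots,p-1.
\label{chain}
\end{equation}
To explain the name, set $z=\xi/\delta$, $x_j=X_j(\xi)/\delta$,
$\mu_j=\delta^{-2}+\nu_j$ and $u_j=X_{j-1}-X_j$. The formal limit
$\delta\to0$ of (\ref{chain}) is
\[
u_j'+u_{j+1}'=u_j^2-u_{j+1}^2+2(\nu_{j+1}-\nu_j),\qquad
u_1+\dots+u_p=-\xi,
\]
which is the dressing chain of \cite{VS}, closed by $u_{p+1}=u_1$,
$\nu_{p+1}=\nu_1-1$.

For $p=3$ write $x=x_1$, $y=-x_2$ and
$(\mu_1,\mu_2,\mu_3)=(\gamma+\hf,\alpha,\beta)$. With
$P=P_2=x+y^-+\alpha$ and $Q=Q_2=x+y^+-\alpha$, the chain reads
\begin{equation}
PQ=(x+z)^2-\gamma^2,\qquad Q\up P=(y^+)^2-\beta^2 .
\label{three}
\end{equation}
The second equation is linear in $y^+$:
\begin{equation}
y^+(x+\up x)=-(x-\alpha)(\up x+\alpha)-\beta^2.
\label{BT}
\end{equation}
It implies
\begin{gather}
Q\,(x+\up x)=(x-\alpha)^2-\beta^2,\qquad
P\,(x+\dn x)=(x+\alpha)^2-\beta^2,\label{fac1}\\
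(y^+\pm\beta)(x+\up x)=-(x-\alpha\mp\beta)(\up x+\alpha\mp\beta).
\label{fac2}
\end{gather}
Multiplying the two equations (\ref{fac1}) and using the first equation
(\ref{three}), we see that $x$ solves \dPf, provided that
$(x+z)^2\not\equiv\gamma^2$.

The map $x\mapsto y-z$ defined by (\ref{BT}) is the {\bf B\"acklund
transformation} of \cite{TGR}.\footnote{Our overall sign agrees with
\cite{BC}. The minus sign is missing from the formula printed in
\cite{HK}.} It changes $(\alpha,\beta,\gamma)$ into
$(\alpha-\hf,\gamma,\beta)$. The other three elementary transformations
are obtained by first changing the sign of $\alpha$ or interchanging
$\alpha$ and $\beta$. The hierarchies are generated from their seeds by
products of these (Schlesinger transformations).

\section{The elementary polynomials}
All matrix elements will be symmetric Krawtchouk polynomials, defined by
\begin{equation}
\sum_{m\ge0}h_m(z;A)\,t^m=(1+t)^{A+z}(1-t)^{A-z},\qquad
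h_m=0\ \mbox{ for } m<0.
\label{gen}
\end{equation}
The polynomial $h_m$ has leading term $(2z)^m/m!$ and parity $(-1)^m$. Let
\[
\Delta f=f^+-f^-,\qquad Sf=f^++f^-,\qquad
{\cal L}f=(A-z)\up f+(A+z)\dn f .
\]
Directly from (\ref{gen}),
\begin{gather}
\Delta h_m(z;A)=2h_{m-1}(z;A-\hf),\qquad
Sh_m(z;A)=2h_m(z;A-\hf),\label{shift}\\
{\cal L}h_m(z;A)=2(A-m)\,h_m(z;A).\label{eig}
\end{gather}
The polynomials of \cite{HK} satisfy $p_0=1$ and
$p_{m+1}(z,c)=zp_m(z,c)-\frac m2(c+m+1)p_{m-1}(z,c+1)$. Differentiating
(\ref{gen}) in $t$ shows that $p_m(z,c)=2^{-m}m!\,h_m(z;c+m)$.

It is best to label determinants by the eigenvalues $A-m$ in (\ref{eig}).
A {\bf Maya set} is a set of the form
\[
E=\{B+i-\lambda_i:\ i=1,2,\dots\},
\]
where $B$ is a complex number and $\lambda$ a partition. Both are
determined by $E$. Translating $E$ translates $B$ and leaves $\lambda$
unchanged. Adjoining a new element $e\in B+\Z$ lowers $B$ by 1 and raises
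$|\lambda|$ by $B-e$.

Let $A=B+r$, where the integer $r$ is at least the length of $\lambda$.
Then $E$ consists of $A+1,A+2,\dots$ and of the numbers $A-m$, $m\in I$,
where $I$ is the set of $m_i=\lambda_i+r-i$, $1\le i\le r$. We define
$\tau_E(z)$ to be the monic multiple of
\begin{equation}
\left|\begin{array}{cccc}
h_{m_1}(z-r+1;A)&h_{m_1}(z-r+3;A)&\cdots&h_{m_1}(z+r-1;A)\\
\vdots&\vdots&&\vdots\\
h_{m_r}(z-r+1;A)&h_{m_r}(z-r+3;A)&\cdots&h_{m_r}(z+r-1;A)
\end{array}\right| ,
\label{tau}
\end{equation}
with $\tau_E=1$ for $r=0$. Note that the step is 2.

This determinant has a second form. The generating function of its $j$th
column is (\ref{gen}) with parameter $B+1$, multiplied by
$(1+t)^{2j-2}(1-t)^{2r-2j}$. These $r$ multipliers are a basis of the
palindromic polynomials of degree $2r-2$, and so are the polynomials
$t^{r-j}+t^{r+j-2}$. A constant column operation therefore turns
(\ref{tau}) into
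\begin{equation}
sp_\lambda=\hf\det\big[h_{\lambda_i-i+j}(z;B+1)
+h_{\lambda_i-i-j+2}(z;B+1)\big]_{1\le i,j\le r}.
\label{sp}
\end{equation}
This does not depend on $r$, and its leading term is
$(2z)^{|\lambda|}\det[1/(\lambda_i-i+j)!]\ne0$. Hence $\tau_E$ is a
polynomial in $z$ and $B$, of degree $|\lambda|$ and parity
$(-1)^{|\lambda|}$ in $z$. For $\lambda=(1),(2),(1,1),(3,1)$ it equals,
respectively,
\[
z,\quad z^2-\hf(B+1),\quad z^2+\hf B,\quad
z^4-(B+2)z^2-\tfrac14(B+1)(B-2).
\]

Formula (\ref{sp}) is the Jacobi--Trudi formula for the universal
symplectic character \cite{KT}. If $B=-g-1$ with an integer $g\ge r$, and
$g\pm z$ are nonnegative even integers, it is the character of $Sp(2g)$
with highest weight $\lambda$ at an involution of trace $2z$. On the other
hand, $(2A)^{-m/2}m!\,h_m(\xi\sqrt{A/2};A)$ tends to the Hermite
polynomial ${\rm He}_m(\xi)$ as $A\to\infty$. Thus the rescaled $\tau_E$
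tends to the Hermite Wronskian of the continuous theory.

We also need a determinant with step 1. Take two Maya sets $E,E'$ with
$B-B'\in\Z$, described by $I,J$ with a common $A$. Put
\[
\omega=\cos\pi z,\qquad d=|I|+|J|,\qquad
C=A-\hf(d-1)=\hf(B+B'+1).
\]
Let $\cal K$ be the space spanned by $h_m$ ($m\in I$) and $\omega h_m$
($m\in J$). The Casoratian of these $d$ functions at the points
\[
z_a=z+a-\hf(d+1),\qquad a=1,\dots,d,
\]
is $\omega(z_1)^{|J|}$ times a polynomial. We call its monic multiple
$U_{E,E'}(z)$.

\stat{Lemma 1} {\it The polynomial $U_{E,E'}$ is well defined, is even or
odd, and depends only on the two partitions and on $C$. Furthermore
$U_{E,E}=\tau_E^+\tau_E^-$, and $U_{E,E'}=\tau_E\tau_{E'}$ if $E$ and $E'$
differ by one element.}

\proof Replace the columns by the combinations $\Delta^aS^{d-1-a}$,
$a=0,\dots,d-1$. The factor $\omega$ interchanges $\Delta$ and $S$. By
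(\ref{shift}) the rows become, up to factors,
\[
\big(h_{m-a}(z;C)\big)_a\ \ (m\in I),\qquad
\big(h_{m-(d-1-a)}(z;C)\big)_a\ \ (m\in J).
\]
This is Koike's determinant for the universal character \cite{Koike}, and
it has a definite parity. In the Laplace expansion along the rows $I$, the
highest power of $z$ comes from the first $|I|$ columns alone. Its
coefficient is a product of two nonzero determinants of the type
$\det[1/(m_i-a)!]$. A row with $m=0$ has a single nonzero entry, and
deleting it leaves the same two partitions and the same $C$.

For the factorizations, take in the original Casoratian the sum and the
difference of the two rows belonging to each $m\in I\cap J$, after
removing $\omega(z_1)$. One is supported on odd $a$ and the other on even
$a$. The matrix becomes block triangular, with two blocks of the form
(\ref{tau}). These are centred at $z\pm\hf$ if $I=J$, and at $z$ if $I$
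and $J$ differ by one element. \qed

Factorizations of this type are known for characters of the general linear
group with reciprocal variables \cite{CK,AB}.

\section{Matrix form of the solutions}
Since the Casoratian is not zero, there are unique rational functions
$w_a(z)$ such that
\begin{equation}
f(z_{d+1})=\sum_{a=1}^d w_a(z)\,f(z_a)\qquad\mbox{for all }f\in{\cal K}.
\label{rel}
\end{equation}
Write $w=w_d$ (with $w=0$ if $d=0$), and set
\[
\phi=(C-z)\,w-\sigma,\qquad
\sigma=\sum_{m\in I}(A-m)-\sum_{m\in J}(A-m).
\]

\stat{Lemma 2} {\it The function $\phi$ is odd. If an element $e=A-m$ is
adjoined to $E$, and $U,\phi$ thereby become $U_*,\phi_*$, then}
\begin{equation}
\phi_*^--\phi+e=(C-z)\,\frac{U_*^+\,\dn U}{U_*^-\,U}.
\label{step}
\end{equation}

\proof By (\ref{eig}), $\cal L$ acts on $\cal K$ with trace $2\sigma$. We
compute this trace in the coordinates $f(z_1),\dots,f(z_d)$, for generic
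$z$. Diagonal entries arise only when $f(z_{d+1})$ and $f(z_0)$ are
eliminated. The coefficient of $f(z_d)$ in $f(z_{d+1})$ is $w(z)$. As
$\cal K$ is invariant under $z\to-z$, the coefficient of $f(z_1)$ in
$f(z_0)$ is $w(-z)$. Since $A-z_d=C-z$ and $A+z_1=C+z$, we get
\[
(C-z)\,w(z)+(C+z)\,w(-z)=2\sigma,
\]
so $\phi$ is odd.

Let ${\cal D}f(z)$ be the difference of the two sides of (\ref{rel}). By
Cramer's rule ${\cal D}h_m$ is a constant multiple of $U_*^+/U$. Hence
${\cal D}f(z)-\rho\,{\cal D}f(z-1)$ vanishes on the enlarged space, where
$\rho=U_*^+\dn U/(U_*^-U)$. This is relation (\ref{rel}) for the enlarged
space, centred at $z-\hf$, and it gives $w_*^-=w+\rho$. Now (\ref{step})
follows from $C_*=C-\hf$ and $\sigma_*=\sigma+e$. \qed

A {\bf cycle} of length $p$ and shift $k\ne0$ is a sequence of Maya sets
$E_0,\dots,E_p$ with $E_p=E_0-k$, in which $E_j$ is obtained from
$E_{j-1}$ by adjoining ($\eps_j=1$) or removing ($\eps_j=-1$) an element
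$e_j$. Necessarily $k=\sum\eps_j$. Let $B_j$ be the parameter of $E_j$,
and put
\[
U_j=U_{E_j,E_0},\qquad C_j=\hf(B_j+B_0+1)=C_{j-1}-\hf\eps_j .
\]

\stat{Theorem 1} {\it For every cycle, the chain (\ref{chain}) with
$\mu_j=e_j/k+\hf$ has a solution in odd rational functions $x_j$,
determined by}
\begin{equation}
P_j=\frac{C_{j-1}-\eps_jz}{k}\,
\frac{U_j^+\,\dn U_{j-1}}{U_j^-\,U_{j-1}},\qquad
Q_j=-\frac{C_{j-1}+\eps_jz}{k}\,
\frac{U_j^-\,\up U_{j-1}}{U_j^+\,U_{j-1}} .
\label{sol}
\end{equation}

\proof Choose one large $A$ for all the sets. Let $I_j$ describe $E_j$,
let $\phi_j$ belong to the pair $(E_j,E_0)$, and define
$x_j=-z-\phi_j/k$. These functions are odd by Lemma 2.

We first check the end values. When $I=J$, the recurrence of step 2
satisfied by the $h_m$, $m\in I$, is also satisfied by the $\omega h_m$.
It is therefore relation (\ref{rel}), and $w=0$. Thus $\phi_0=0$ and
$x_0=-z$.

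For $j=p$ and $k>0$ we have $I_p=\{0,\dots,k-1\}\cup(I_0+k)$. By
(\ref{shift}), for every $f\in\cal K$ the function $\Delta^kf$ satisfies
the recurrence of step 2 belonging to $I_0$ and $A-k/2$. Composing that
recurrence with $\Delta^k$ gives (\ref{rel}), with $w=k$. For $k<0$ we
have $I_0=\{0,\dots,|k|-1\}\cup(I_p+|k|)$, and the same argument with
$S^{|k|}$ gives $w=-|k|=k$. In both cases $\phi_p$ is $-kz$ plus a
constant. The constant vanishes because $\phi_p$ is odd, so $x_p=0$.

Next, (\ref{PQ}) gives $kP_j=\phi_j^--\phi_{j-1}+e_j$. If $\eps_j=1$, the
formula for $P_j$ is (\ref{step}). If $\eps_j=-1$, apply (\ref{step}) to
the step from $E_j$ to $E_{j-1}$, replace $z$ by $\hf-z$, and use parity.
The formula for $Q_j$ follows from $Q_j(z)=-P_j(-z)$. Finally, by
(\ref{sol}) both sides of (\ref{chain}) equal
$(z^2-C_j^2)\,\up U_j\dn U_j/(kU_j)^2$. \qed

\section{The three hierarchies}
From now on $p=3$, so that
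\begin{equation}
e_1=k\gamma,\qquad e_2=k(\alpha-\hf),\qquad e_3=k(\beta-\hf).
\label{par}
\end{equation}
We put $C=C_1$ and
\[
F=\tau_{E_0},\qquad G=\tau_{E_1},\qquad
K=\tau_{E_2+k/2},\qquad H=\tau_{E_3+k/2}.
\]
By Lemma 1, $U_j$ is unchanged when $(E_j,E_0)$ is replaced by
$(E_j+k/2,\,E_0-k/2)$, and $E_0-k/2=E_3+k/2$. So all four determinants
factorize:
\[
U_0=F^+F^-,\qquad U_1=FG,\qquad U_2=HK,\qquad U_3=H^+H^- .
\]
Now $P_1^+=\gamma-x-z$, $Q_1^-=-\gamma-x-z$, $P_3=\beta-y$ and
$Q_3=-\beta-y$. Theorem 1 and Sec.~2 therefore give the following result.

\stat{Theorem 2} {\it Every cycle of length 3 yields a rational solution
$x$ of \dPf\ with parameters (\ref{par}). It is given by
\begin{equation}
k(x+z\pm\gamma)=(\eps_1z\pm C)\,\frac{F(z\pm1)\,G(z\mp1)}{FG},
\label{x}
\end{equation}
and hence by (\ref{main}) with $\eps=\eps_1$. The corresponding $y$ is
given by}
\begin{equation}
k(y\pm\beta)=(\eps_3z\pm C_2)\,\frac{K(z\pm1)\,H(z\mp1)}{HK}.
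\label{y}
\end{equation}

Write $[a,b]=\{a,a+1,\dots,b\}$, which is empty if $b=a-1$. The following
cycles produce the three hierarchies. In each of them $C=k\gamma+M-N$.

\stat{The $-2z$ hierarchy} Here $\alpha=\gamma+M+\hf$ and
$\beta=\gamma-N-\hf$, with integers $M,N\ge0$. Take $k=1$,
$(\eps_1,\eps_2,\eps_3)=(-1,1,1)$ and
\[
E_0=[\gamma-N,\gamma]\cup[\gamma+M+1,\infty).
\]
The partitions of $F$ and $G$ are the rectangles $(M^{N+1})$ and
$((M+1)^N)$.

\stat{The $-1/z$ hierarchy} Here $\alpha=\gamma+M+\hf$ and
$\beta=\gamma+N+\hf$, with integers $0\le N<M$. Take $k=1$,
$(\eps_1,\eps_2,\eps_3)=(1,1,-1)$ and
\[
E_0=[\gamma+1,\gamma+N]\cup[\gamma+M+1,\infty).
\]
The partitions are $((M-N)^N)$ and $((M-N)^{N+1})$.

\stat{The $-\frac23z$ hierarchy} Here $\alpha=\gamma+M+\frac16$ and
$\beta=\gamma-N-\frac16$, with arbitrary integers $M,N$. Take $k=3$, all
$\eps_j=1$, and
\[
E_0=\bigcup_{j=1}^3\{e_j+3,\,e_j+6,\dots\},\qquad
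(e_1,e_2,e_3)=(3\gamma,\ 3\gamma+3M-1,\ 3\gamma-3N-2).
\]
The partitions are 3-cores, and the $m_i$ in (\ref{tau}) run through
arithmetic progressions of difference 3. We have
$|\lambda|=\frac16\sum_j(e_j-B+1)^2-\frac13$. Indeed, this holds for the
empty partition, and both sides increase by $B-e_j$ when $e_j$ is
adjoined. Consequently
\[
\deg F=M^2+MN+N^2+N,\qquad \deg G=M^2+MN+N^2+M.
\]
For example, $M=N=-1$ gives $F=z^2-\hf(3\gamma+1)$,
$G=z^2+\hf(3\gamma-1)$ and
\[
x=-\frac{2z\,(4z^4-45\gamma^2+1)}
{3\,(2z^2-3\gamma-1)(2z^2+3\gamma-1)},
\]
which is solution (33d) of \cite{BC}.

\medskip
The labels $(M,N)=(0,0)$, $(1,0)$, $(0,0)$ give the three seeds $-2z$,
$-(\gamma+1)/z$ and $-\frac23z$, respectively. To see that the other
labels give their Schlesinger transforms, consider three operations on a
cycle.
\begin{itemize}
\item {\it Exchange.} If $e_2\ne e_3$, the last two steps can be made in
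the opposite order. This gives a cycle $(E_0,E_1,\hat E_2,E_3)$ with the
same $x$, and with $\alpha,\beta$ interchanged. (If $e_2=e_3$, then
$E_1=E_0-k$, both partitions are empty, and $x=0$. No B\"acklund
transformation applies to this solution.)
\item {\it Reversal.} The cycle $(E_1,E_0,E_2+k,E_1+k)$ has shift $-k$,
signs $(-\eps_1,-\eps_3,-\eps_2)$ and parameters
$(-\beta,-\alpha,-\gamma)$. By (\ref{x}) it has the same $x$.
\item {\it Rotation.} The cycle $(E_2,E_3,E_1-k,E_2-k)$, translated by
$k/2$, has the solution $y-z$, by (\ref{x}) and (\ref{y}).
\end{itemize}
Together these realize all four elementary B\"acklund transformations, so
every transform of a seed comes from a cycle. Regard the $\gamma$ of the
seed as an indeterminate. After a reversal we may assume $k>0$, and all
$e_j$ lie in $k\gamma+\hf\Z$. The parameters of the equation then
determine $e_1$ and $\{e_2,e_3\}$. These fix the symmetric difference of
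$E_0$ and $E_0-k$, and hence $E_0$ itself. The transform with labels $M,N$
is therefore the solution listed above.

\section{The numerator}
Assume $e_2\ne e_3$, which holds in all three hierarchies. We need two
more polynomials,
\[
\hat H=\tau_{E_1+k/2},\qquad \hat K=\tau_{\hat E_2+k/2}.
\]

\stat{Theorem 3} {\it If $\eps_2=\eps_3$, then with $\kappa=\eps_1/k-1$
\begin{equation}
\begin{split}
\big(x\pm(\alpha-\beta)\big)FG&=\kappa\,K^\pm\hat K^\mp,\\
\big(x\pm(\alpha+\beta)\big)FG&=\kappa\,(z\mp\eps_2C)\,H^\pm\hat H^\mp .
\end{split}
\label{numA}
\end{equation}
If $\eps_2=-\eps_3$, then}
\begin{equation}
\begin{split}
\big(x\pm(\alpha-\beta)\big)FG
&=\pm(\alpha-\beta)(z\mp\eps_2C)\,K^\pm\hat K^\mp,\\
\big(x\pm(\alpha+\beta)\big)FG&=\pm(\alpha+\beta)\,H^\pm\hat H^\mp .
\end{split}
\label{numB}
\end{equation}

\proof Both sides are polynomials in $z$ and $B_0$, so we may translate
the cycle and assume $\alpha^2\ne\beta^2$. Then $x\not\equiv0$ by
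(\ref{fac1}), and the odd function $x$ is not constant. By (\ref{sol}),
\begin{equation}
Q=-\frac{C+\eps_2z}{k}\,\frac{H^-K^-\,\up F\,\up G}{H^+K^+\,FG}.
\label{Q}
\end{equation}
Let $Q_{\rm ex}$ and $Q_{\rm rev}$ be the same function for the exchanged
and the reversed cycle. To obtain $Q_{\rm ex}$, replace $(K,\eps_2)$ by
$(\hat K,\eps_3)$. To obtain $Q_{\rm rev}$, replace $(H,\eps_2,k)$ by
$(\hat H,-\eps_3,-k)$. By (\ref{fac1}),
\[
\frac Q{Q_{\rm ex}}=\frac{x-\alpha+\beta}{x+\alpha-\beta},\qquad
\frac Q{Q_{\rm rev}}=\frac{x-\alpha-\beta}{x+\alpha+\beta}.
\]
Hence there are rational functions $c_1,c_2$ such that
\begin{align*}
(x-\alpha+\beta)FG&=c_1(C+\eps_2z)K^-\hat K^+,\\
(x+\alpha-\beta)FG&=c_1(C+\eps_3z)K^+\hat K^-,\\
(x-\alpha-\beta)FG&=c_2(C+\eps_2z)H^-\hat H^+,\\
(x+\alpha+\beta)FG&=-c_2(C-\eps_3z)H^+\hat H^- .
\end{align*}
From (\ref{fac1}) and (\ref{fac2}) we also have
\[
\frac{Q}{y^+\pm\beta}=-\frac{x-\alpha\pm\beta}{\up x+\alpha\mp\beta}.
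\]
Insert (\ref{Q}) and (\ref{y}) on the left, and the four expressions above
on the right. All $\tau$-functions cancel, and with $C_2=C-\hf\eps_2$ we
are left with
\[
\frac{c_1}{\up c_1}=\frac{C+\eps_3z+\eps_3}{C+\eps_3z+\hf(\eps_3-\eps_2)},
\qquad
\frac{c_2}{\up c_2}=\frac{C-\eps_3z-\eps_3}{C-\eps_3z-\hf(\eps_2+\eps_3)}.
\]
A periodic rational function is constant. Thus $c_1(C+\eps_3z)$ and $c_2$
are constant if $\eps_2=\eps_3$, while $c_1$ and $c_2(C-\eps_3z)$ are
constant if $\eps_2=-\eps_3$. The $\tau$-functions are monic, so the
constants are fixed at $z=\infty$. There (\ref{x}) gives $x\sim\kappa z$
with $\kappa\ne0$ in the first case, and $x\to0$ in the second. \qed

For $a=\pm\alpha\pm\beta$ let $W_a$ be the product that Theorem 3 gives
for $(x+a)FG$. Eliminating $x$ with (\ref{x}), we obtain the {\bf bilinear
equations}
\begin{equation}
\begin{split}
(\eps_1z+C)\,\up F\,\dn G-(\eps_1z-C)\,\dn F\,\up G&=2k\gamma\,FG,\\
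(\eps_1z+C)\,\up F\,\dn G-k\,(z+\gamma-a)\,FG&=k\,W_a .
\end{split}
\label{bil}
\end{equation}
Averaging over the two signs in Theorem 3 gives, in Hirota's notation,
\begin{equation}
x=\kappa\,\frac{\cosh(\hf D_z)\,K\cdot\hat K}{FG}
\qquad\mbox{or}\qquad
x=(\alpha+\beta)\,\frac{\sinh(\hf D_z)\,H\cdot\hat H}{FG}.
\label{hir}
\end{equation}
The first formula holds in the $-2z$ hierarchy with $\kappa=-2$, and in
the $-\frac23z$ hierarchy with $\kappa=-\frac23$. The second holds in the
$-1/z$ hierarchy.

We can now compare with \cite{HK}. The determinants used there are
\[
\tau_{L,R}(s)=\det\big[q_{R+i+j}(s-i)\big]_{0\le i,j<L},\qquad
q_m(s)=\frac{(\gamma+s)^m}{m!}\,p_m(z,\gamma+s),
\]
with $q_m=0$ for $m<0$.

\stat{Lemma 3} {\it Let $R+L\ge1$ and $c=\gamma+s\notin\Z$. Then
$\tau_{L,R}(s)$ is a nonzero constant multiple of $\tau_E$, where
$E=[c-L+1,c]\cup[c+R+L,\infty)$.}

\proof The set $E$ is described by $A=c+R+L-1$ and the indices
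$m_i=R+L-1+i$, $0\le i<L$, for which $A-m_i=c-i$. Put $l=L-1-j$. By
(\ref{shift}) and (\ref{eig}), the $(i,j)$ entry is, up to a nonzero
factor depending only on $i$,
\[
\Big(\frac{A-m_i}2\Big)^jh_{m_i-l}(z;A-l)
=4^{1-L}(\Delta S)^l{\cal L}^jh_{m_i}(z;A).
\]
The operator $(\Delta S)^l{\cal L}^j$ is a combination of the shifts by
$1-L,3-L,\dots,L-1$, with polynomial coefficients independent of $i$. So
$\tau_{L,R}(s)$ is a polynomial multiple of (\ref{tau}). Its degree is at
most $L(R+L-1)=\deg\tau_E$, so the multiplier is constant.

The coefficient of $z^{L(R+L-1)}$ is a nonzero multiple of
$\det[g_l(m_i)]$, where
\[
g_l(m)=m(m-1)\cdots(m-l+1)\,(A-m)^{L-1-l}.
\]
The values of the $g_l$ at $m=0,\dots,L-1$ form a triangular matrix with
nonzero diagonal, because $A\notin\Z$. Hence the $g_l$ are a basis of the
polynomials of degree less than $L$, and $\det[g_l(m_i)]\ne0$. \qed

Suppose that $2\gamma\notin\Z$. Reading off the Maya sets from Sec.~5, we
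find for the $-2z$ hierarchy, up to constant factors,
\begin{align*}
F&=\tau_{N+1,M-N}(0),& G&=\tau_{N,M-N+2}(-1),\\
K&=\tau_{N,M-N+1}(-\hf),& \hat K&=\tau_{N+1,M-N+1}(-\hf),
\end{align*}
and for the $-1/z$ hierarchy
\begin{align*}
F&=\tau_{N,M-2N+1}(N),& G&=\tau_{N+1,M-2N}(N),\\
H&=\tau_{N,M-2N+1}(N-\hf),& \hat H&=\tau_{N+1,M-2N}(N+\hf).
\end{align*}
With these, (\ref{hir}) becomes the pair of formulae proposed in
\cite{HK}, which are thereby proved. In the monic normalization
(\ref{hir}) holds for every $\gamma$, and it supplies the constants of
proportionality that were left undetermined there.

\section{The denominator}
It remains to decide whether $FG$ is the true denominator. This can fail
for special $\gamma$. In the third hierarchy, for instance,
$(M,N)=(-1,0)$ gives $x=-\frac23z+(3\gamma-1)/(3z)$.

\stat{Theorem 4} {\it Suppose that $2\gamma\notin\Z$ in the $-2z$ and
$-1/z$ hierarchies, and $6\gamma\notin\Z$ in the $-\frac23z$ hierarchy.
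Then $F$ and $G$ are coprime, and $FG$ is the denominator of $x$ in lowest
terms. The number of finite poles of $x$, counted with multiplicity, is
\[
2MN+M+N,\qquad (2N+1)(M-N),\qquad 2(M^2+MN+N^2)+M+N,
\]
respectively.}

\proof The hypothesis says that $2B\notin\Z$ for all the Maya sets
involved. We assume this throughout.

(a) {\it For any Maya set, $\tau_E(B)\ne0$ and $\tau_E(B+1)\ne0$.}
Starting from $z=A$, the recurrence (\ref{eig}) gives
\[
h_m(A-i;A)=\binom{2A}{m}\pi_i(A-m),\qquad i=0,1,\dots,
\]
where $\pi_i$ is a polynomial of exact degree $i$ and parity $(-1)^i$,
independent of $m$. At $z=B+1$ the columns of (\ref{tau}) have
$i=0,2,\dots,2r-2$. The determinant is thus a nonzero multiple of
\[
\prod_j\binom{2A}{m_j}\prod_{j<l}\big((A-m_j)^2-(A-m_l)^2\big).
\]
At $z=B$ they have $i=1,3,\dots,2r-1$, and there is an extra factor
$\prod_j(A-m_j)$. No factor vanishes, since $2A\notin\Z$.

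Call the pair $(E_0,E_1)$ {\it reduced} if, for all its translates with
$2B\notin\Z$, the polynomials $F,G$ are coprime and
$(\eps_1z+C)\up F\dn G$ is coprime to $FG$. By parity, the order of the
two sets does not matter. The constant $C$ equals $B$ for one of the sets
and $B+1$ for the other, so by (a) the linear factor is always coprime to
$FG$. In view of (\ref{x}), we must show that the pairs of Sec.~5 are
reduced.

(b) {\it If $(E_0,E_1)$ is reduced and $e_2\ne e_3$, then $(E_2,E_3)$ is
reduced.} By (\ref{par}), none of $\alpha$, $\beta$, $\alpha\pm\beta$ is
zero. Each $W_a$ is congruent to $xFG$ modulo $FG$, and so is coprime to
$FG$.

Let $H(z_0+\hf)=0$. Then $W_{\alpha+\beta}(z_0)=0$, whence $FG\ne0$ and
$x=-\alpha-\beta$ at $z_0$. The other three $W_a$ are therefore nonzero at
$z_0$, and so are $K^+$, $K^-$ and $H^-$. In the same way
$K(z_0+\hf)=0$ gives $x(z_0)=\beta-\alpha$ and $K(z_0-\hf)\ne0$. Thus $H$
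is coprime to $K$, $\dn K$ and $\dn H$, and $K$ is coprime to $\dn K$. By
parity the same holds with upward shifts. Hence $\up K\dn H$ is coprime to
$HK$, which proves (b).

Applying (b) also after exchange and reversal, we find under the same
assumptions that $(\hat E_2,E_3)$, $(E_1,E_2)$ and $(E_1,\hat E_2)$ are
reduced.

(c) {\it The case $k=3$.} Extend the cycle by $E_{j+3}=E_j-3$ and
$e_{j+3}=e_j-3$. By (b), either all consecutive pairs are reduced or none
is, and the answer does not change when two consecutive $e_j$ are
exchanged. If $e_j<e_{j+1}$, their exchange lowers the degree of
$\tau_{E_j}$ and leaves the other two degrees unchanged. After finitely
many exchanges we reach $e_1>e_2>e_3>e_1-3$. (Inequalities here compare
numbers that differ by integers.) The $e_j$ are then consecutive and all
$\tau$-functions equal 1, so the pairs are reduced.

(d) {\it The case $k=1$.} For the labels $(M,N)$ of the $-2z$ hierarchy,
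$(E_1,\hat E_2)$ is a translate of the pair with labels $(M+N+1,N)$ in the
$-1/z$ hierarchy. For the latter, $(E_1,\hat E_2)$ is a translate of the
pair with labels $(M+1,N)$ in the $-2z$ hierarchy. By induction it is
enough to treat the labels $(0,N)$ of the $-2z$ hierarchy. There $F=1$,
and (\ref{bil}) becomes
\[
(C+z)\,\up G+(C-z)\,\dn G=2\gamma\,G .
\]
Two zeros $z_0,z_0+1$ of $G$ would propagate indefinitely to the right
unless $z_0\in-C+\Z$, and indefinitely to the left unless $z_0\in C+\Z$.
As $G\ne0$, this forces $2C\in\Z$, which is excluded. So $G$ and $\dn G$
are coprime, and the pair is reduced.

The pole counts are the values of $\deg F+\deg G$ from Sec.~5. \qed

\section{Conclusions}
The three hierarchies of rational solutions of \dPf\ are all given by
(\ref{main}), in terms of the single determinant (\ref{tau}). The
$-\frac23z$ hierarchy needs no new basic polynomials. It uses the same
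Krawtchouk polynomials as the other two, with $\gamma$ replaced by
$3\gamma$ and rectangles replaced by 3-cores. The Schur functions of the
continuous theory become symplectic characters, and the parameter that
disappears in the continuous limit plays the part of the rank of the
group. The same construction solves the chain (\ref{chain}) for every
period.

We have not attempted to classify the rational solutions of that chain. We
have also not determined how many poles are lost at the values of $\gamma$
excluded in Theorem 4. An explicit formula for the resultant of the
numerator and the denominator in (\ref{main}) would answer this question.

\begin{thebibliography}{99}
\bibitem{RGH} A. Ramani, B. Grammaticos and J. Hietarinta,
Phys. Rev. Lett. {\bf 67}, 1829 (1991).
\bibitem{Murata} Y. Murata, Funkcial. Ekvac. {\bf 28}, 1 (1985).
\bibitem{KO} K. Kajiwara and Y. Ohta, J. Phys. A {\bf 31}, 2431 (1998),
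{\tt solv-int/9709011}.
\bibitem{NY} M. Noumi and Y. Yamada, Nagoya Math. J. {\bf 153}, 53 (1999),
{\tt q-alg/9708018}.
\bibitem{VS} A.P. Veselov and A.B. Shabat, Funct. Anal. Appl. {\bf 27}, 81
(1993).
\bibitem{CGGM} P.A. Clarkson, D. G\'omez-Ullate, Y. Grandati and
R. Milson, {\tt arXiv:1811.09274}.
\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson,
{\tt arXiv:2010.00076}.
\bibitem{TGR} K.M. Tamizhmani, B. Grammaticos and A. Ramani,
Lett. Math. Phys. {\bf 29}, 49 (1993).
\bibitem{BC} A.P. Bassom and P.A. Clarkson, Phys. Lett. A {\bf 194}, 358
(1994), {\tt solv-int/9409002}.
\bibitem{HK} J. Hietarinta and K. Kajiwara, {\it Rational solutions to
d-P${}_{\rm IV}$}, {\tt solv-int/9705002}.
\bibitem{Sakai} H. Sakai, Commun. Math. Phys. {\bf 220}, 165 (2001).
\bibitem{Nagao} H. Nagao, {\tt arXiv:1706.10101}.
\bibitem{KNY} K. Kajiwara, M. Noumi and Y. Yamada, {\tt nlin/0012063}.
\bibitem{Tsuda} T. Tsuda, {\tt arXiv:0811.3112}.
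\bibitem{SVZ} V. Spiridonov, L. Vinet and A. Zhedanov,
Lett. Math. Phys. {\bf 29}, 63 (1993).
\bibitem{Odake} S. Odake, {\tt arXiv:1708.01830}.
\bibitem{KT} K. Koike and I. Terada, J. Algebra {\bf 107}, 466 (1987).
\bibitem{Koike} K. Koike, Adv. Math. {\bf 74}, 57 (1989).
\bibitem{CK} M. Ciucu and C. Krattenthaler, {\tt arXiv:0812.1251}.
\bibitem{AB} A. Ayyer and R.E. Behrend, J. Combin. Theory A {\bf 165}, 78
(2019).
\end{thebibliography}
\end{document}
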